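# Induction-Recursion in Dependent Type Theory with a Mahlo Universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Induction-recursion is the principle behind most universe constructions in type theory. Dybjer and Setzer showed that a universe closed under it is Mahlo. In this paper, we prove the converse inside type theory: a Mahlo universe closed under W-types contains every indexed inductive-recursive type. The two principles therefore have the same strength. The proof needs function extensionality but not uniqueness of identity proofs. It thus provides inductive-recursive types, with propositional computation rules, in the simplicial model of univalent foundations. There, the universe of $\kappa$-small types is closed under induction-recursion exactly when $\kappa$ is a Mahlo cardinal.

## 1 Introduction

Induction-recursion generates a type together with a function on it, whose values may be used to form further elements [5]. The standard example is a universe à la Tarski. A code for a product consists of a code $a$ and a family of codes indexed by the decoding of $a$, so codes and decoding must be defined at once. The principle is available in Agda, where it serves to define universes and logical relations.

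This paper determines what must be added to Martin-Löf type theory to obtain all such definitions. The answer is Setzer's Mahlo property [15], which says that every operation on families of small types is reflected in some small subuniverse.

In [6, 8], Dybjer and Setzer described inductive-recursive definitions by a type of codes, and gave them a model in classical set theory with a Mahlo cardinal. In [7], they showed that the Mahlo property is one instance of induction-recursion. This bounds the strength of the principle from below. To our knowledge, it has remained open whether the other instances go further, since the set-theoretic model uses a far stronger theory.

In [11], Hancock, McBride, Ghani, Malatesta and Altenkirch reduced induction-recursion to inductive families when the function takes its values in a small type. This excludes universes, where the values are themselves types.

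A second question comes from homotopy type theory. Constructing inductive-recursive types in univalent models, or showing that they do not exist, appears in the list of open problems of that field [14].

We answer the first question by proving the two principles equivalent. We answer the second for ordinary inductive-recursive types, with computation rules stated as identities. We do not treat their higher variants, which have path constructors.

Our method comes from the termination proof of Blanqui, Genestier and Hermant [4]. They interpret types by a partial function whose domain depends on its own values, which is an inductive-recursive definition. As in Allen's semantics [2], they obtain it without induction-recursion, as a least fixpoint. This is possible because every candidate for the domain already has a name in a fixed set, the set of terms. Most terms are meaningless, but the fixpoint discards them, and a separate adequacy argument shows that nothing needed is lost.

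A general inductive-recursive definition comes with no set of terms. We show that any small supply of names closed under the constructors can play this role, however redundant it is. We then show that the Mahlo property provides one.

### Outline

The main result is Theorem 11, stating that a universe is closed under indexed induction-recursion if and only if it is Mahlo.

After fixing the type theory in Section 2, we proceed in two steps. In Section 3, we extract an inductive-recursive type from any small algebra. In Section 4, we build a small algebra by reflection (Adequacy lemma).

In Section 5, we check the Mahlo property in simplicial sets. We compare our construction with earlier ones in Section 6 and list some remaining questions in Section 7. The proofs of the auxiliary lemmas are in the appendix.

## 2 Types and codes

We work in intensional Martin-Löf type theory with $\Pi$, $\Sigma$, $0$, $1$, $+$, identity types, W-types, and a universe $U$ closed under these formers. The elements of $U$ are called *small* types. We write $\equiv$ for judgmental equality, $=$ for the identity type and $\simeq$ for equivalence of types [16].

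**Assumptions:** Throughout the paper, $\Pi$ and $\Sigma$ satisfy their $\eta$-rules, eliminators may target any type, and function extensionality holds. We assume neither uniqueness of identity proofs nor univalence.

Sections 2 to 4 are developed inside this theory. "There is" means $\Sigma$, without truncation, so witnesses can always be collected into functions. Statements about arbitrary, possibly large, types are schemas.

A *family of types* is a pair $\Phi=(A,B)$ with $A:U$ and $B:A\to U$. Its *index* is $A$ and its *members* are the types $B\,a$. Let $\mathrm{Fam}$ be the type of these families and $W\Phi$ the W-type with shapes $A$ and arities $B$. We write $\emptyset$ for the empty family and $\{A\}$ for the family with the single member $A$. Unions $\cup$ and $\bigcup$ are formed by summing the indices. Let $\Phi\preceq\Psi$ if every member of $\Phi$ is equivalent to some member of $\Psi$. We then say that $\Psi$ is *above* $\Phi$.

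We now fix a small type $I$ and, for each $i:I$, a type $O\,i$ that may be large. An *$O$-family* $X$ consists of small types $X\,i$ and maps $\mathrm{el}:X\,i\to O\,i$. We use the following notations:

- $|X|$ is $\sum_{i:I}X\,i$, and $|O|$ is $\sum_{i:I}O\,i$.
- For $o:O\,i$, $o\in X$ is the type $\sum_{x:X\,i}\mathrm{el}\,x=o$.
- $X\subseteq Y$ means that $\mathrm{el}\,x\in Y$ for all $i$ and $x:X\,i$.
- For $A$ small, $\bigcup_{a:A}X_a$ is the $O$-family with carriers $\sum_{a:A}X_a\,i$ and the evident maps $\mathrm{el}$.

The relations $\preceq$ and $\subseteq$ are reflexive and transitive.

**Definition 1 (Codes [6, 8]).** The type $\mathrm{Code}$ is the large W-type generated by:

- $\iota(i,o)$, for $i:I$ and $o:O\,i$;
- $\sigma(A,K)$, for $A:U$ and $K:A\to\mathrm{Code}$;
- $\delta(A,j,K)$, for $A:U$, $j:A\to I$ and $K:\big(\prod_{a:A}O(j\,a)\big)\to\mathrm{Code}$.

A code describes the arguments of a constructor. The code $\sigma$ asks for an element of $A$. The code $\delta$ asks for a family of recursive arguments of *arity* $A$, and what follows may depend on their values. The code $\iota$ ends the list and gives the index and the value of the new element.

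**Definition 2 (Algebras).** Let $X$ be an $O$-family. A *description* over $X$ is a triple made of an element of $|O|$, a small type $P$ and a map $P\to|X|$. A *constructor system* over $X$ is a type $Z$ with a map $d$ from $Z$ to descriptions. We write
$$d\,z\equiv\big((i_z,o_z),\,P_z,\,a_z\big).$$

An *algebra structure* for $(Z,d)$ is a map $c:\prod_{z:Z}X\,i_z$ such that $\mathrm{el}(c\,z)=o_z$ for all $z$.

It is *inductive* if the following holds. For every family $Q$ of types over $|X|$, possibly large, and every
$$s:\prod_{z:Z}\Big(\prod_{p:P_z}Q(a_z\,p)\Big)\to Q(i_z,c\,z),$$
there is $g:\prod_{w:|X|}Q\,w$ such that $g(i_z,c\,z)=s\,z\,(g\circ a_z)$ for all $z$.

Thus $z$ is a tuple of constructor arguments, $a_z$ lists the recursive ones, and $o_z$ is the value that the new element must have.

**Definition 3 (Inductive-recursive types).** A code $C$ defines a constructor system $E(C,X)$ over $X$, by recursion on $C$:

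| $C$ | $E(C,X)$ | description |
|---|---|---|
| $\iota(i,o)$ | $1$ | $((i,o),\,0,\,\text{the empty map})$ |
| $\sigma(A,K)$ | $\sum_{a:A}E(K\,a,X)$ | $d(a,z)\equiv d\,z$ |
| $\delta(A,j,K)$ | $\sum_{x:\prod_a X(j\,a)}E(K(\mathrm{el}\circ x),X)$ | $d(x,z)\equiv\big((i_z,o_z),\,A+P_z,\,[\lambda a.(j\,a,x\,a),\,a_z]\big)$ |

A *small algebra* for a code $S$ is an $O$-family $X$ with an algebra structure for $E(S,X)$. It is an *inductive-recursive type* for $S$ if this structure is inductive.

Up to currying of the induction hypotheses, these are the rules of Dybjer and Setzer, with the two computation rules stated as identities. When $I$ is $1$, we omit indices and $j$.

**Example 4 (A universe closed under products).** Take $O\equiv U$, and let $\star$ be the element of $1$. Let $S\equiv\sigma(1+1,K)$, where the two values of $K$ are
$$\iota(1)\qquad\text{and}\qquad\delta\Big(1,\ \lambda A.\ \delta\big(A\star,\ \lambda B.\ \iota(\textstyle\prod_{x:A\star}B\,x)\big)\Big).$$
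An algebra has a code for $1$ and a constructor taking $a:X$ and $b:\mathrm{el}\,a\to X$. The arity of $b$ is the value of $a$. So the arities are not known before the type is built, and $X$ is not given as a W-type.

**Definition 5 (Mahlo universe).** Let $\mathfrak u=(u,T)$ be a family of types. A type $A$ is *$\mathfrak u$-small* if there is $p:u$ with $T\,p\simeq A$. A *coded family* is an element $(p,q)$ of the small type
$$\mathrm{Cod}\equiv\sum_{p:u}(T\,p\to u).$$
We also regard it as the family of types $(T\,p,\,T\circ q)$.

We call $\mathfrak u$ a *subuniverse* if the types $1$, $T\,p+T\,p'$ and $\sum_{x:T\,p}T(q\,x)$ are $\mathfrak u$-small, for all $p,p':u$ and $q:T\,p\to u$. It is *closed under* $f:\mathrm{Fam}\to\mathrm{Fam}$ if, for every coded family $\Phi$, the index and all the members of $f\,\Phi$ are $\mathfrak u$-small.

The universe $U$ is *Mahlo* if, for every $f$, there is a subuniverse closed under $f$.

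Setzer [15] asks for closure under more type formers, and for equations in place of equivalences. His rules therefore imply our definition. We will recover the stronger form in Theorem 11.

## 3 Inductive-recursive types as least fixpoints

The elements of a small algebra $Y$ serve as names. Every constructor application has a name with the right value. However, a name may be reached in several ways or not at all. We therefore pair each name with a well-founded tree that justifies it.

Let $R:|Y|\to U$. We write $Y{\restriction}R$ for the $O$-family with carriers $\sum_{y:Y\,i}R(i,y)$ and $\mathrm{el}(y,r)\equiv\mathrm{el}\,y$. For $w\equiv(i,y)$ and $r:R\,w$, let $\langle w,r\rangle$ be $(i,(y,r))$.

A constructor system $(Z,d)$ over $Y$ yields one over $Y{\restriction}R$:
$$Z{\restriction}R\equiv\sum_{z:Z}\prod_{p:P_z}R(a_z\,p),\qquad d^R(z,\rho)\equiv\big((i_z,o_z),\,P_z,\,\lambda p.\langle a_z\,p,\rho\,p\rangle\big).$$

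An *equivalence of constructor systems* from $(Z',d')$ to $(Z,d)$ is an equivalence $e:Z'\to Z$ such that $d(e\,z')=d'z'$ for all $z'$. We need two facts, proved in Appendix A.1.

**Lemma 6.**

(a) If there is an equivalence of constructor systems from $(Z',d')$ to $(Z,d)$ and the former has an inductive algebra structure, then so has the latter.

(b) For every code $C$, there is an equivalence of constructor systems from $E(C,Y){\restriction}R$ to $E(C,Y{\restriction}R)$.

**Lemma 7.** Every code that has a small algebra has an inductive-recursive type.

*Proof.* Let $(Y,c)$ be a small algebra for $S$ and let $Z\equiv E(S,Y)$. Let $\mathbb T$ be the small W-type with shapes $z:Z$ and arities $P_z$. We define $G:\mathbb T\to|Y|\to U$ by recursion:
$$G(\mathrm{sup}(z,k),\,w)\equiv\big((i_z,c\,z)=w\big)\times\prod_{p:P_z}G(k\,p,\ a_z\,p).$$
So $G$ is the graph of a partial function from trees to names. It is defined on a tree when each subtree evaluates to the argument that its parent expects.

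Let $R\,w\equiv\sum_{t:\mathbb T}G(t,w)$ and $X\equiv Y{\restriction}R$. By Lemma 6, it suffices to give an inductive algebra structure for $Z{\restriction}R$.

*Constructor.* For $(z,\rho):Z{\restriction}R$, let
$$r(z,\rho)\equiv\big(\mathrm{sup}(z,\pi_1\circ\rho),\,(\mathrm{refl},\pi_2\circ\rho)\big):R(i_z,c\,z),\qquad c'(z,\rho)\equiv(c\,z,\,r(z,\rho)).$$
Then $\mathrm{el}(c'(z,\rho))\equiv\mathrm{el}(c\,z)=o_z$.

*Induction.* Let $Q$ and $s$ be as in Definition 2. By recursion on $t$, we define
$$g_t:\prod_{w:|Y|}\ \prod_{\gamma:G(t,w)}Q\langle w,(t,\gamma)\rangle.$$
For $t\equiv\mathrm{sup}(z,k)$, we use path induction on the first component of the element of $G(t,w)$, and put
$$g_t\big((i_z,c\,z),\,(\mathrm{refl},\gamma)\big)\equiv s\,\big(z,\lambda p.(k\,p,\gamma\,p)\big)\,\big(\lambda p.\,g_{k\,p}(a_z\,p,\gamma\,p)\big).$$
This is well-typed because $r(z,\lambda p.(k\,p,\gamma\,p))\equiv(\mathrm{sup}(z,k),(\mathrm{refl},\gamma))$ by $\eta$.

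Finally, let $g\langle w,(t,\gamma)\rangle\equiv g_t(w,\gamma)$. Unfolding this definition and using $\eta$ again, we get
$$g(i_z,c'(z,\rho))=s\,(z,\rho)\,\big(\lambda p.\,g\langle a_z\,p,\rho\,p\rangle\big),$$
which is the required equation. ∎

## 4 Reflection theorem

By Lemma 7, it remains to find a small family of values closed under a given code $S$. We iterate $S$ along well-founded trees. The trees must branch widely enough for the arities that occur, while these arities depend on how far we iterate. Reflection resolves this circularity.

**Definition 8 (Values, arities and stages).** For a code $C$ and an $O$-family $X$, we define an $O$-family $[\![C]\!]X$ and a family of types $\mathrm{Ar}(C,X)$ by recursion on $C$. Below, $x$ ranges over $\prod_a X(j\,a)$.

| $C$ | $[\![C]\!]X$ | $\mathrm{Ar}(C,X)$ |
|---|---|---|
| $\iota(i_0,o)$ | carriers $i_0=i$, with $\mathrm{el}$ transporting $o$ | $\emptyset$ |
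| $\sigma(A,K)$ | $\bigcup_a[\![K\,a]\!]X$ | $\bigcup_a\mathrm{Ar}(K\,a,X)$ |
| $\delta(A,j,K)$ | $\bigcup_x[\![K(\mathrm{el}\circ x)]\!]X$ | $\{A\}\cup\bigcup_x\mathrm{Ar}(K(\mathrm{el}\circ x),X)$ |

Now fix a code $S$. For $\Phi=(A,B)$, we define an $O$-family $\mathrm{St}(t)$ by recursion on $t:W\Phi$, and then the $O$-family *generated* by $\Phi$:
$$\mathrm{St}(\mathrm{sup}(a,k))\equiv[\![S]\!]\Big(\bigcup_{b:B\,a}\mathrm{St}(k\,b)\Big),\qquad\mathrm{Gen}\,\Phi\equiv\bigcup_{t:W\Phi}\mathrm{St}(t).$$

Note that $\mathrm{Gen}\,\Phi$ has small carriers although its values may be large. It lets us refer to such values through a family of small types, which is the only kind of object that the Mahlo property reflects.

The following properties are proved in Appendix A.2.

**Lemma 9.**

(a) Let $C\equiv\delta(A,j,K)$ and $v:\prod_a O(j\,a)$, with $v\,a\in X$ for all $a$. Then $[\![K\,v]\!]X\subseteq[\![C]\!]X$ and $\mathrm{Ar}(K\,v,X)\preceq\mathrm{Ar}(C,X)$.

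(b) If $X\subseteq X'$, then $[\![C]\!]X\subseteq[\![C]\!]X'$.

(c) If $\Phi\preceq\Psi$ then, for every $t:W\Phi$, there is $t':W\Psi$ with $\mathrm{St}(t)\subseteq\mathrm{St}(t')$. Hence $\mathrm{Gen}\,\Phi\subseteq\mathrm{Gen}\,\Psi$.

(d) If $\Phi\cup\{W\Phi\}\preceq\Psi$, then $[\![S]\!](\mathrm{Gen}\,\Phi)\subseteq\mathrm{Gen}\,\Psi$.

(e) Let $\mathfrak u$ be a subuniverse and $A$ a $\mathfrak u$-small type. There is a coded family above $\{A\}$. Moreover, given coded families $\Psi_a$ for $a:A$, there is a coded family above all of them.

Given a subuniverse $\mathfrak u$, our supply of names is the $O$-family
$$Y\equiv\bigcup_{\Psi:\mathrm{Cod}}\mathrm{Gen}\,\Psi.$$
Its carriers are small because $\mathrm{Cod}$ is.

Let $\Phi$ be a coded family. We say that a code $C$ is *tame above* $\Phi$ if, for every coded $\Psi$ above $\Phi$, all the members of $\mathrm{Ar}(C,\mathrm{Gen}\,\Psi)$ are $\mathfrak u$-small.

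The arguments of a constructor may come from many different components of $Y$. The next lemma gathers them in a single one.

**Lemma 10 (Adequacy).** If $C$ is tame above $\Phi$ and $z:E(C,Y)$, then there is a coded family $\Psi$ above $\Phi$ such that $o_z\in[\![C]\!](\mathrm{Gen}\,\Psi)$.

*Proof.* We proceed by induction on $C$, for all $\Phi$ and $z$.

**(ι)** Take $\Psi\equiv\Phi$. The witness is $\mathrm{refl}$.

**(σ)** Let $C\equiv\sigma(A,K)$ and $z\equiv(a,z')$. For every $X$, we have $\mathrm{Ar}(K\,a,X)\preceq\mathrm{Ar}(C,X)$ and $[\![K\,a]\!]X\subseteq[\![C]\!]X$. So $K\,a$ is tame above $\Phi$, and we conclude by the induction hypothesis for $z'$.

**(δ)** Let $C\equiv\delta(A,j,K)$, $z\equiv(x,z')$ and $v\equiv\mathrm{el}\circ x$. Then $z':E(K\,v,Y)$ and $o_z\equiv o_{z'}$.

The type $A$ is a member of $\mathrm{Ar}(C,\mathrm{Gen}\,\Phi)$. By tameness it is $\mathfrak u$-small, and hence so is $A+1$. For each $a:A$, the first component of $x\,a$ is a coded family $\Psi_a$ such that $v\,a\in\mathrm{Gen}\,\Psi_a$. By Lemma 9(e), applied to $A+1$, there is a coded family $\Phi'$ above $\Phi$ and above every $\Psi_a$.

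Let $\Psi$ be any coded family above $\Phi'$. By Lemma 9(c), $v\,a\in\mathrm{Gen}\,\Psi$ for all $a$. So Lemma 9(a) gives
$$\mathrm{Ar}(K\,v,\mathrm{Gen}\,\Psi)\preceq\mathrm{Ar}(C,\mathrm{Gen}\,\Psi)\qquad\text{and}\qquad[\![K\,v]\!](\mathrm{Gen}\,\Psi)\subseteq[\![C]\!](\mathrm{Gen}\,\Psi).$$

As $\Psi$ is also above $\Phi$, the first relation shows that $K\,v$ is tame above $\Phi'$. The induction hypothesis then provides a coded $\Psi$ above $\Phi'$ with $o_{z'}\in[\![K\,v]\!](\mathrm{Gen}\,\Psi)$. By the second relation, $o_z\in[\![C]\!](\mathrm{Gen}\,\Psi)$. ∎

Combining this with Lemma 7 gives our main result.

**Theorem 11.** The following are equivalent:

1. $U$ is Mahlo.
2. For all $I$ and $O$, every code has a small algebra.
3. For all $I$ and $O$, every code has an inductive-recursive type.

*Proof.* **(1 ⇒ 2)** Given a code $S$, let $\mathfrak u$ be a subuniverse closed under
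$$f\,\Phi\equiv\mathrm{Ar}(S,\mathrm{Gen}\,\Phi)\cup\{W\Phi\},$$
and let $Y$ be as above. By closure, $S$ is tame above every coded family. There is at least one coded family, by Lemma 9(e).

Let $z:E(S,Y)$. By Lemma 10, there is a coded $\Psi$ with $o_z\in[\![S]\!](\mathrm{Gen}\,\Psi)$. By closure again, $W\Psi$ is $\mathfrak u$-small. So, by Lemma 9(e), some coded $\Psi'$ is above both $\Psi$ and $\{W\Psi\}$. By Lemma 9(d),
$$o_z\in\mathrm{Gen}\,\Psi'\subseteq Y.$$
A proof of $o_z\in Y$ is an element $c\,z:Y\,i_z$ together with an identity $\mathrm{el}(c\,z)=o_z$. Hence $Y$ is a small algebra.

**(2 ⇒ 3)** This is Lemma 7.

**(3 ⇒ 1)** This direction is due to Dybjer and Setzer [7]. Write $f(A,B)\equiv(f_0(A,B),f_1(A,B))$, and take $I\equiv1$ and $O\equiv U$. For $H:\mathrm{Fam}\to\mathrm{Code}$, let
$$\mathrm{fam}(H)\equiv\delta\big(1,\ \lambda A.\ \delta(A\star,\ \lambda B.\ H(A\star,B))\big).$$
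Let $S$ be the code that uses $\sigma$ to choose among the following five:

- $\iota(1)$;
- $\delta(1,\lambda A.\,\delta(1,\lambda B.\,\iota({A\star}+{B\star})))$;
- $\mathrm{fam}\big(\lambda(A,B).\,\iota(\sum_{x:A}B\,x)\big)$;
- $\mathrm{fam}\big(\lambda\Phi.\,\iota(f_0\,\Phi)\big)$;
- $\mathrm{fam}\big(\lambda\Phi.\,\sigma(f_0\,\Phi,\ \lambda y.\,\iota(f_1\,\Phi\,y))\big)$.

Any algebra $(X,\mathrm{el})$ for $S$ is a subuniverse closed under $f$, the five constructors giving the five closure conditions. ∎

In the last step, the closure conditions hold as identities in $U$, and further type formers can be added to $S$. So the weak form of Definition 5 is equivalent to Setzer's stronger one, with his equations read as identities.

**Corollary 12.** Let $\mathcal T$ be the theory of Section 2 or an extension of it, for instance by further universes, univalence or equality reflection. Then $\mathcal T$ with induction-recursion in $U$ and $\mathcal T$ with the Mahlo property for $U$ inhabit the same types of $\mathcal T$. In particular, they have the same proof-theoretic strength.

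*Proof.* Theorem 11 constructs terms realizing the axioms of each theory in the other. Substituting them leaves the types of $\mathcal T$ unchanged. ∎

Under equality reflection, all the identities above become judgmental. The rules of Dybjer and Setzer, with their judgmental equations, are therefore interpreted in extensional type theory with a Mahlo universe. In a hierarchy of universes, Theorem 11 applies to each level separately.

## 5 Checking the Mahlo property in simplicial sets

In this section we reason in ZFC. Recall that an inaccessible cardinal $\kappa$ is *Mahlo* if every closed unbounded subset of $\kappa$ contains an inaccessible cardinal.

We use Voevodsky's model, as presented by Kapulkin and Lumsdaine [12]. Let $\kappa<\theta$ be inaccessible cardinals. The Kan fibrations with fibres of size less than $\theta$ model the theory of Section 2, with $U$ interpreted by a univalent Kan complex $U_\kappa$. Maps $A\to U_\kappa$ correspond to isomorphism classes of Kan fibrations over $A$ with well-ordered fibres of size less than $\kappa$. For an inaccessible $\lambda<\kappa$, $U_\lambda$ is a subcomplex of $U_\kappa$ of size less than $\kappa$. It is univalent and closed under the type formers.

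We also use the standard fact that a Kan fibration with contractible fibres has a section. So a family of propositions, that is, of types with at most one element, has a section as soon as it is inhabited over every vertex.

**Theorem 13.** In the simplicial model, $U_\kappa$ is closed under indexed induction-recursion if and only if $\kappa$ is a Mahlo cardinal.

*Proof.* By Theorem 11, it suffices to show that Definition 5 holds in the model if and only if $\kappa$ is Mahlo.

**(If)** For an inaccessible $\lambda<\kappa$, let $\mathfrak u_\lambda$ be the subuniverse given by the inclusion $U_\lambda\to U_\kappa$. Since $U_\lambda$ is univalent, being $\mathfrak u_\lambda$-small is a proposition. Hence the type $\mathrm{Cl}_\lambda(f)$, stating that $\mathfrak u_\lambda$ is closed under $f$, is a proposition as well.

First let $f$ be a vertex of $\mathrm{Fam}\to\mathrm{Fam}$, that is, a simplicial map. The *size* of a vertex $\Phi=(A,B)$ of $\mathrm{Fam}$ is the cardinality of $A$ plus that of the total space classified by $B$. It is less than $\kappa$ by regularity. For $\alpha<\kappa$, at most $2^{|\alpha|+\aleph_0}<\kappa$ vertices have size at most $\alpha$. Therefore
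$$h(\alpha)=\sup\{\mathrm{size}(f\,\Phi)\mid\mathrm{size}(\Phi)\le\alpha\}$$
is less than $\kappa$.

The ordinals closed under $h$ form a closed unbounded set, which contains an inaccessible $\lambda$. A vertex $\Phi$ of the type of families coded in $\mathfrak u_\lambda$ has size less than $\lambda$, because $\lambda$ is regular. So $f\,\Phi$ has size less than $\lambda$ too. Its index and its fibres over vertices are thus $\mathfrak u_\lambda$-small. Since propositions can be checked on vertices, $\mathrm{Cl}_\lambda(f)$ is inhabited.

Now choose one vertex $f$, and such a $\lambda$, in each connected component of $\mathrm{Fam}\to\mathrm{Fam}$. Over that component, the fibration $\mathrm{Cl}_\lambda$ has contractible fibres and hence a section. A simplicial set is the disjoint union of its components, so these sections assemble into an element of the type stating that $U$ is Mahlo.

**(Only if)** Let $D\subseteq\kappa$ be closed and unbounded. Choose a monotone $h:\kappa\to\kappa$ such that $h(\alpha)$ is an infinite cardinal, is at least $2^{|\alpha|}$, and exceeds an element of $D$ greater than $\alpha$.

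Let $f(A,B)$ be the family whose single member is the discrete set $h(|\pi_0A|)$. The cardinal $|\pi_0A|$ is constant on the components of $\mathrm{Fam}$, so $f$ is a simplicial map. Let $(u,T)$ be a subuniverse closed under $f$. For a vertex $p$ of $u$, put $n(p)=|\pi_0(T\,p)|$, and let $\lambda=\sup_p n(p)$. As $u$ is small, $\lambda<\kappa$.

Each $p$ is the index of a constant coded family. So, by closure, there is $p'$ with $n(p')=h(n(p))>n(p)$. Hence the supremum is not attained and $\lambda$ is closed under $h$. It follows that $\lambda$ is an uncountable strong limit cardinal and that $\lambda\in D$.

It remains to see that $\lambda$ is regular. Let $\mu<\lambda$ and $\alpha_\xi<\lambda$ for $\xi<\mu$. Choose vertices $p$ and $p_\xi$ with $n(p)\ge\mu$ and $n(p_\xi)\ge\alpha_\xi$. There is a map $q:T\,p\to u$ that is constant on each component and takes every $p_\xi$ as a value. The type $\sum_{x:T\,p}T(q\,x)$ has at least $n(p_\xi)$ components for every $\xi$. It is equivalent to some $T\,p''$, so $\sup_\xi\alpha_\xi\le n(p'')<\lambda$. ∎

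**Corollary 14.** Type theory with a univalent universe closed under indexed induction-recursion, in the sense of Definition 3, is consistent relative to ZFC with a Mahlo cardinal and an inaccessible cardinal above it.

## 6 Comparison with other constructions

Dybjer and Setzer [6] iterate a code along the ordinals and use a Mahlo cardinal to bound the arities met on the way. Our family $\mathrm{Ar}$ and the induction of Lemma 10 follow that idea. Their argument relies on the linear order of ordinals, and on strict inclusions between stages so that the union is already the intended set. Neither is available here. Our stages repeat the same values many times and satisfy no coherence condition. This does no harm, because Lemma 7 only asks for closure.

Iterating an operator along well-founded trees is familiar from constructive set theory, where Aczel [1] uses regular sets to show that bounded inductive definitions yield sets. There, the bound on the arities is given in advance. Here it is obtained by reflection.

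When each $O\,i$ is small, $O$ itself is a small algebra for every code. Lemma 7 then gives back the reduction of small induction-recursion to inductive families [11]. The way we obtain the family $R$ from a W-type is the usual one [9]. Stating computation rules as identities is also usual for inductive types in homotopy type theory [3].

In [4], the terms provide the names from the start, and the fixpoint is taken in classical set theory. Theorem 11 measures the cost of doing without such a set: having enough names for all codes is exactly the Mahlo property.

Finally, Kovács [13] proved canonicity for a type theory with indexed induction-recursion, and reduced the indexed form to the unindexed one. His proof uses induction-recursion in the metatheory, and is thus complementary to ours.

## 7 Conclusion and future work

We proved that a universe is closed under indexed induction-recursion if and only if it is Mahlo. The whole schema of Dybjer and Setzer thus follows from one of its instances, and has the same strength as that instance. Because the proof is compatible with univalence, it also identifies the universes of the simplicial model that support induction-recursion.

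Several questions remain.

First, without equality reflection, our computation rules hold as identities only. Obtaining judgmental rules in the simplicial model requires a further strictification argument.

Second, we have not considered path constructors. Lemma 7 suggests looking for a small algebra first and then using a higher inductive family over it.

Third, Ghani, McBride, Nordvall Forsberg and Spahn [10] proposed a more liberal system of codes that is closed under composition. We expect Lemma 10 to extend to it, but have not checked this.

## References

1. P. Aczel. The type theoretic interpretation of constructive set theory: inductive definitions. In *Logic, Methodology and Philosophy of Science VII*, 1986.
2. S. Allen. A non-type-theoretic definition of Martin-Löf's types. In *LICS*, 1987.
3. S. Awodey, N. Gambino and K. Sojakova. Homotopy-initial algebras in type theory. *Journal of the ACM*, 63(6), 2017.
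4. F. Blanqui, G. Genestier and O. Hermant. Dependency pairs termination in dependent type theory modulo rewriting. In *FSCD*, 2019.
5. P. Dybjer. A general formulation of simultaneous inductive-recursive definitions in type theory. *Journal of Symbolic Logic*, 65(2), 2000.
6. P. Dybjer and A. Setzer. A finite axiomatization of inductive-recursive definitions. In *TLCA*, 1999.
7. P. Dybjer and A. Setzer. Induction-recursion and initial algebras. *Annals of Pure and Applied Logic*, 124, 2003.
8. P. Dybjer and A. Setzer. Indexed induction-recursion. *Journal of Logic and Algebraic Programming*, 66(1), 2006.
9. N. Gambino and M. Hyland. Wellfounded trees and dependent polynomial functors. In *TYPES 2003*.
10. N. Ghani, C. McBride, F. Nordvall Forsberg and S. Spahn. Variations on inductive-recursive definitions. In *MFCS*, 2017.
11. P. Hancock, C. McBride, N. Ghani, L. Malatesta and T. Altenkirch. Small induction recursion. In *TLCA*, 2013.
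12. K. Kapulkin and P. L. Lumsdaine. The simplicial model of Univalent Foundations (after Voevodsky). *Journal of the European Mathematical Society*, 23(6), 2021.
13. A. Kovács. Canonicity for indexed inductive-recursive types. In *POPL*, 2026.
14. nLab. Open problems in homotopy type theory. ncatlab.org.
15. A. Setzer. Extending Martin-Löf type theory by one Mahlo-universe. *Archive for Mathematical Logic*, 39, 2000.
16. The Univalent Foundations Program. *Homotopy Type Theory: Univalent Foundations of Mathematics*, 2013.

## A Proofs of the auxiliary lemmas

### A.1 Constructor systems

**Proof of Lemma 6(a).** Let $e:Z'\to Z$ be the equivalence and $c'$ the inductive structure for $Z'$. By function extensionality, $d'=d\circ e$. By path induction, we may assume $d'\equiv d\circ e$.

Precomposition with $e$ is an equivalence on dependent functions. So $c'=c\circ e$ for some $c:\prod_z X\,i_z$, and we may assume $c'\equiv c\circ e$.

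Every $z$ is equal to some $e\,z'$. Hence a statement about $z$ holds for all $z$ once it holds for all $e\,z'$. This gives $\mathrm{el}(c\,z)=o_z$.

Given $Q$ and $s$, we apply the induction principle of $c'$ to $s\circ e$. The resulting $g$ satisfies the computation rule at every $e\,z'$, hence at every $z$. Note that $c$ does not depend on $Q$. ∎

**Proof of Lemma 6(b).** Let $X\equiv Y{\restriction}R$. We define $e_C:E(C,Y){\restriction}R\to E(C,X)$ by induction on $C$.

**(ι)** Both types are contractible. The descriptions agree because any two maps out of $0$ are equal.

**(σ)** Let $e_C((a,z),\rho)\equiv(a,\,e_{K\,a}(z,\rho))$. Up to reassociating the sums, this is a fibrewise equivalence. It preserves descriptions by the induction hypothesis.

**(δ)** Given $((y,z),\rho)$, let $x\equiv\lambda a.(y\,a,\ \rho(\mathrm{inl}\,a))$. Then $\mathrm{el}\circ x\equiv\mathrm{el}\circ y$, so we can put
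$$e_C((y,z),\rho)\equiv\big(x,\ e_{K(\mathrm{el}\circ y)}(z,\rho\circ\mathrm{inr})\big).$$
Up to reordering of components, this map is the composite of three equivalences:

- splitting a function on $A+P_z$ into its two restrictions;
- merging $y$ and $\rho\circ\mathrm{inl}$ into $x$, by distributivity of $\Pi$ over $\Sigma$;
- applying the induction hypothesis over each $x$.

For the descriptions, let $N$ map a description $(\hat o,P,b)$ to $(\hat o,\ A+P,\ [\lambda a.(j\,a,x\,a),\,b])$. By the induction hypothesis,
$$d\big(e_C((y,z),\rho)\big)\equiv N\big(d(e_{K(\mathrm{el}\circ y)}(z,\rho\circ\mathrm{inr}))\big)=N\big(d^R(z,\rho\circ\mathrm{inr})\big).$$
The last description and $d^R((y,z),\rho)$ have the same first two components. Their third components agree on both summands of $A+P_z$, so they are equal by function extensionality. ∎

### A.2 Values, arities and stages

**Proof of Lemma 9.**

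(a) The hypothesis gives $x:\prod_a X(j\,a)$ with $\mathrm{el}(x\,a)=v\,a$ for all $a$. Hence $\mathrm{el}\circ x=v$. Both claims hold for $\mathrm{el}\circ x$ by Definition 8, and we transport them to $v$.

(b) We use induction on $C$. The case of $\iota$ is trivial, and that of $\sigma$ follows from the induction hypothesis. For $C\equiv\delta(A,j,K)$, let $x:\prod_a X(j\,a)$ and $v\equiv\mathrm{el}\circ x$. Every $v\,a$ belongs to $X'$. By the induction hypothesis and (a),
$$[\![K\,v]\!]X\subseteq[\![K\,v]\!]X'\subseteq[\![C]\!]X'.$$

(c) Let $\Phi=(A,B)$ and $\Psi=(A',B')$. We use induction on $t\equiv\mathrm{sup}(a,k)$. There are $a':A'$ and an equivalence $e:B'a'\to B\,a$. Put $t'\equiv\mathrm{sup}(a',\,\lambda b'.\,(k(e\,b'))')$. Every $b:B\,a$ is equal to some $e\,b'$. So the induction hypothesis gives
$$\bigcup_b\mathrm{St}(k\,b)\subseteq\bigcup_{b'}\mathrm{St}\big((k(e\,b'))'\big),$$
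and (b) gives $\mathrm{St}(t)\subseteq\mathrm{St}(t')$.

(d) Let $\Psi=(A',B')$, and let $t\mapsto t'$ be given by (c). There are $a':A'$ and an equivalence $e:B'a'\to W\Phi$. Put $t^*\equiv\mathrm{sup}(a',\,\lambda b.\,(e\,b)')$. Every $t:W\Phi$ is equal to some $e\,b$, so $\mathrm{Gen}\,\Phi\subseteq\bigcup_b\mathrm{St}((e\,b)')$. By (b),
$$[\![S]\!](\mathrm{Gen}\,\Phi)\subseteq\mathrm{St}(t^*)\subseteq\mathrm{Gen}\,\Psi.$$

(e) Let $e:T\,p_0\to A$ be an equivalence. A code for $1$, together with the constant map to $p_0$, is a coded family above $\{A\}$.

Now write $\Psi_a\equiv(p_a,q_a)$. By closure under $\Sigma$, there are $p:u$ and an equivalence
$$e':T\,p\to\sum_{x:T\,p_0}T(p_{e\,x}).$$
Let $q\equiv(\lambda(x,y).\,q_{e\,x}\,y)\circ e'$. Every pair $(x,y)$ is equal to a value of $e'$, so $q_{e\,x}\,y$ is equal to a value of $q$. Hence $(p,q)$ is above $\Psi_{e\,x}$ for all $x$. Since every $a$ is equal to some $e\,x$, it is above every $\Psi_a$. ∎
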